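\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cR}{{\mathcal R}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\R}{{\mathbb R}}

\title[A short proof of Pfender's inequality]
{A short proof of Pfender's inequality\\ for spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pfender strengthened the Delsarte bound for spherical codes with the
help of a function whose matrix on a code is diagonally dominant.
We prove his theorem, for all dimensions and all angles that it covers,
by estimating the length of a single vector. The computation is the
classical one behind Bessel's and Bombieri's inequalities. It also
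determines the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent
Fix an angle $0<\alpha\le\frac{\pi}{2}$ and put $z=\cos\alpha$, so that
$0\le z<1$. We say that $N$ unit vectors in $\R^n$ form a
\emph{spherical $(n,N,\alpha)$-code} if any two of them have scalar
product at most~$z$. For $\alpha=\frac{\pi}{3}$, the largest possible
$N$ is the \emph{kissing number} in dimension~$n$.

The linear programming bound of Delsarte, Goethals and
Seidel~\cite{DGS}, in the form given by Pfender~\cite{P}, runs as
follows. Suppose that a function $f$ satisfies
\begin{equation}\label{total}
\sum_{i,j=1}^N f(\langle\x_i,\x_j\rangle)\ge 0
\end{equation}
on a code $\{\x_1,\dots,\x_N\}$, and that $f(1)\le 1-c$ and $f\le -c$ on
$[-1,z]$ for some $c>0$. Then $0\le N(1-c)-N(N-1)c$, that is,
$N\le 1/c$.

The usual source of functions with property~\eqref{total} is the family
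of Gegenbauer polynomials. In 2005, Pfender found a further function
$f_\alpha$ for which even each row of the sum~\eqref{total} is
non-negative. With it he lowered the upper bounds then known for
several kissing numbers and small codes. Semidefinite programming has
since improved many of these numerical bounds~\cite{BV,MV}; see the
survey~\cite{BDM}.

Our subject is the statement about row sums, which is the main theorem
of his paper \cite[Theorem~4.3]{P}. The proof given there, the only one
we know of in the literature, solves an extremal problem. It takes a
minimizing configuration, puts its coordinates into triangular form,
and perturbs them to show that the relevant points may be taken to form
a regular simplex \cite[Lemma~4.2]{P}. It then symmetrizes the base
point and minimizes over the one parameter that is left. We replace all
of these steps by one chain of three inequalities.

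Section~\ref{classic} recalls the two classical estimates from which
our argument is taken. Section~\ref{result} contains the theorem and its
proof, and can be read on its own. In the last section the regular
simplex reappears, now as the case of equality.

\section{The classical approach}\label{classic}

Let $\x_0$ be a unit vector, let $\{\x_1,\dots,\x_m\}$ be an
$(n,m,\alpha)$-code, and write $t_i=\langle\x_0,\x_i\rangle$.
Pfender's theorem amounts to the inequality
\begin{equation}\label{goal}
\sum_{i=1}^m t_i^2\le 1+(m-1)z
\qquad\text{if all } t_i<-\sqrt z .
\end{equation}

The standard way to bound codes in a small cap, familiar from the work
of Rankin~\cite{R} and Johnson~\cite{J}, is to look at the sum of the
vectors:
\[
\Big(\sum_{i=1}^m t_i\Big)^2\le\Big|\sum_{i=1}^m\x_i\Big|^2
\le m\big(1+(m-1)z\big).
\]
Odlyzko and Sloane~\cite{OS} added cap constraints of this kind to
their linear program in dimension~$17$. The estimate controls the mean
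of the $t_i$, whereas \eqref{goal} controls their mean square.

Mean squares are the subject of Bessel's inequality and of its
extension by Bombieri~\cite{B} (see also \cite[Chap.~1]{Mo}
and~\cite{Dr}):
\begin{equation}\label{bomb}
\sum_{i=1}^m t_i^2\le\max_{1\le i\le m}\sum_{j=1}^m
|\langle\x_i,\x_j\rangle| .
\end{equation}
One proves it by looking at the weighted sum $\sum t_i\x_i$. The right
side of~\eqref{bomb} can exceed that of~\eqref{goal}, because the
scalar products in a code are only required to be bounded from above.
(Under the hypothesis of~\eqref{goal} they are larger than $2z-1$, so
this happens only for $z<\frac13$.)

We borrow the weighted sum and the way of estimating it, but we do not
use~\eqref{bomb} itself. Our contribution is the observation that this
computation gives Pfender's theorem: the $t_i$ all have the same sign,
so absolute values are never needed.

\section{The main result}\label{result}

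The definition and the statement below are those of~\cite{P}.

\begin{definition}
A function $f:[-1,1]\to\R$ belongs to $\cR(n,\alpha)$ if
\[
\sum_{i=0}^N f(\langle\x_0,\x_i\rangle)\ge 0
\]
whenever $\x_0,\x_1,\dots,\x_N$ are unit vectors in $\R^n$ with
$\langle\x_i,\x_j\rangle\le\cos\alpha$ for $i\ne j$.
\end{definition}

\begin{theorem}[Pfender]\label{main}
For $0\le z=\cos\alpha<1$, the function
\[
f_\alpha(t)=\begin{cases}
\frac{z-t^2}{1-z},&\text{ if } t<-\sqrt z,\\
0,&\text{ if } -\sqrt z\le t\le z,\\
\frac{t-z}{1-z},&\text{ if } t>z,
\end{cases}
\]
belongs to $\cR(n,\alpha)$ in every dimension $n$.
\end{theorem}

\begin{proof}
Let $\x_0,\dots,\x_N$ be as in the definition, and put
$t_i=\langle\x_0,\x_i\rangle$. Number the vectors so that
$t_i<-\sqrt z$ exactly for $1\le i\le m$. Since $f_\alpha(t_0)=1$ and
$f_\alpha(t_i)=0$ for $i>m$, we may assume that $m\ge1$. From here on,
indices run from $1$ to~$m$ unless stated otherwise. Let
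\[
\y=\sum_i t_i\x_i,\qquad Q=\langle\x_0,\y\rangle=\sum_i t_i^2>0 .
\]
Then
\begin{equation}\label{chain}
Q^2\le|\y|^2=Q+\sum_{i\ne j}t_it_j\langle\x_i,\x_j\rangle
\le Q+z\sum_{i\ne j}t_it_j\le Q+z(m-1)Q .
\end{equation}
The first inequality is Cauchy--Schwarz, the second holds because
$t_it_j>0$, and the third because $t_it_j\le\frac12(t_i^2+t_j^2)$ and
$z\ge0$. Dividing by $Q$ gives $Q\le 1+(m-1)z$, and so
\[
\sum_{i=0}^N f_\alpha(t_i)=1+\frac{mz-Q}{1-z}
=\frac{1+(m-1)z-Q}{1-z}\ge 0 .\qedhere
\]
\end{proof}

Any point of a code can serve as $\x_0$. Hence the symmetric matrix with
entries $F_{ij}=f_\alpha(\langle\x_i,\x_j\rangle)$ has non-negative row
sums, which gives~\eqref{total}. Its off-diagonal entries are
non-positive, so it is diagonally dominant. As noted in~\cite{P}, it is
therefore positive semidefinite; explicitly, with indices running over
the whole code,
\[
\sum_{i,j}F_{ij}u_iu_j=\sum_i\Big(\sum_jF_{ij}\Big)u_i^2
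-\sum_{i<j}F_{ij}(u_i-u_j)^2\ge0
\]
for all real $u_i$.

\section{The regular simplex revisited}\label{simplex}

The configuration at which Pfender's minimization arrives can be read
off from~\eqref{chain}, and for $z>0$ it is the only extremal one.

\begin{fact}
In the notation of the proof of Theorem~\ref{main}, let
$\w=\x_1+\dots+\x_m$. Then $\sum_{i=0}^Nf_\alpha(t_i)=0$ if and only if
$m\ge1$ and
\begin{enumerate}
\item[(i)] $\langle\x_i,\x_j\rangle=z$ for $1\le i<j\le m$, and
\item[(ii)] $\x_0=-\w/|\w|$ in the case $z>0$, or $\x_0$ lies in the span
of $\x_1,\dots,\x_m$ in the case $z=0$.
\end{enumerate}
\end{fact}

\begin{proof}
If the sum vanishes, then $m\ge1$ and all three inequalities
in~\eqref{chain} are tight. The first gives $\x_0=\y/|\y|$, and the
second gives~(i). For $z>0$ the third gives $t_1=\dots=t_m$, so $\y$ is
a negative multiple of~$\w$. In both cases (ii) follows.

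Conversely, assume $m\ge1$, (i) and~(ii). For $z=0$ the vectors
$\x_1,\dots,\x_m$ are orthonormal, and $Q=|\x_0|^2=1$. For $z>0$ we have
$\langle\w,\x_i\rangle=1+(m-1)z$ and $|\w|^2=m(1+(m-1)z)$, so that
$t_i^2=(1+(m-1)z)/m$ for $1\le i\le m$. Either way $Q=1+(m-1)z$, and the
sum vanishes.
\end{proof}

\end{document}
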